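\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\title[Optimal regularity for prescribed MME]{The optimal regularity of a suspension flow with prescribed measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be any proper subshift of the full shift with entropy $h>0$, and let $F$ be a nondecreasing function. We consider continuous roof functions, equal to $h$ on $Y$, for which the measures of maximal entropy of the suspension flow are exactly the lifts of those of $Y$. We prove that there is such a roof whose $n$th Birkhoff sum varies by at most $F(n)$ on $n$-cylinders, for all large $n$, if and only if $\sum_n|\cL_n(Y)|e^{-nh-F(n)}<\infty$. We also give a roof in closed form which attains the best possible rate $n^{-\alpha}$, $0<\alpha<1$, for the modulus of continuity, and we show that $\log n$, with constant $1$, is the threshold for uniqueness of the measure of maximal entropy.
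\end{abstract}

\maketitle

\section{Introduction}

For a suspension flow over the full shift $\Sigma$ on a finite alphabet, the regularity of the roof function governs the behavior of the measures of maximal entropy (MME). A H\"older roof gives a single MME, which charges every open set \cite{PP}. Kucherenko and Thompson \cite{KT1} showed that a continuous roof can instead confine the MME to any positive entropy subshift of finite type $Y\subset\Sigma$: they wrote down a roof for which the MME of the flow are precisely the lifts of the MME of $Y$. They later removed the finite type hypothesis \cite{KT2} by a non-constructive argument which goes back to Markley and Paul \cite{MP}. An explicit roof for an arbitrary $Y$ follows from the work of Chazottes, Kucherenko and Quas \cite{CKQ} on freezing phase transitions. Related existence and computability results are due to Iommi and Velozo \cite{IV} and to Hedges \cite{He1,He2}. The subject of this paper is how regular the roof can be.

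We measure the regularity of a roof $\rho$ by its \emph{distortion} $D_n(\rho)$, the largest oscillation of the Birkhoff sum $S_n\rho$ on a cylinder of length $n$. Boundedness of this sequence is Bowen's condition for uniqueness \cite{Bo}. We scale $\rho$ so that the flow has entropy one. Our main result, Theorem \ref{main}, applies to every proper subshift $Y$ with positive entropy and every nondecreasing $F$. It says that a continuous roof which is constant on $Y$, has the prescribed MME, and satisfies $D_n(\rho)\le F(n)$ for large $n$, exists if and only if
\begin{equation}\label{series}
\sum_{n\ge1}|\cL_n(Y)|\,e^{-nh(Y)-F(n)}<\infty .
\end{equation}
Here $\cL_n(Y)$ is the set of words of length $n$ in $Y$. Thus the optimal regularity depends on $Y$ only through its complexity function. The roofs in \cite{KT1,KT2,CKQ} are all constant on $Y$. This requirement cannot be omitted from the equivalence (Example \ref{example}). However, for sofic shifts, shifts with specification and $\beta$-shifts we also find the exact threshold among \emph{all} continuous roofs, namely $\sum e^{-F(n)}<\infty$ (Corollary \ref{sofic}). This covers every $Y$ considered in \cite{KT1}.

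When $Y$ is a fixed point, the series \eqref{series} is the one in Hofbauer's classical example \cite{Ho}, and a series of the same kind appears in Berbee's uniqueness theorem \cite{Be}. Ishaq \cite{Is} studied potentials of Hofbauer type for subshifts of finite type. Pavlov \cite{Pa} proved uniqueness and full support when $\liminf F(n)/\log n=0$. Jiang, Li and Sun \cite{JLS} recently showed that a modulus of continuity $(v_n)$ permits freezing on \emph{some} subshift exactly when $\liminf (v_1+\dots+v_n)/\log n>0$. Their criterion for freezing on a given $Y$ requires that $|\cL_n(Y)|e^{-nh(Y)}$ grow at most polynomially and that $Y$ have few minimal forbidden words. For general $Y$, the best estimate we know of is that of \cite{CKQ}, where $\var_n\rho$ is bounded by a term measuring the speed of convergence of $\frac1n\log|\cL_n(Y)|$, plus a term of order $(\log\log n)/n$.

We complement the main result in two directions. Theorem \ref{formula} gives a roof in closed form for every $Y$. It replaces the term $(\log\log n)/n$ of \cite{CKQ} by the optimal $1/n$, and leads to a characterization of the subshifts for which $\var_n\rho=O(n^{-\alpha})$ is attainable, for each $\alpha\in(0,1)$. Proposition \ref{unique} shows that on the full shift Pavlov's hypothesis can be relaxed to $\liminf F(n)/\log n<1$, and that the constant $1$ is sharp.

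The explicit constructions cited above use functions of the distance to $Y$. A monotone function of the distance cannot in general reach the threshold \eqref{series}, even up to a constant factor (Example \ref{example}), so we proceed differently. We assign to each word the least cost of cutting it into words of $Y$, and look for a continuous function whose Birkhoff sums follow this cost. Cuneo's theorem \cite{Cu} provides such a function with an unspecified error $o(n)$, whereas we can afford only an arbitrarily slowly growing error beyond the cost of the last piece. We begin by averaging increments of the cost. This device comes from proofs of the subadditive ergodic theorem, and Carrasco and Rodriguez-Hertz \cite{CR} used it to attach bounded measurable potentials to quasimorphisms. The main new step is to make the resulting functions converge uniformly by adding \emph{truncated} coboundaries. Truncation replaces each Birkhoff sum by a convex combination of two sums which already obey the required bounds, so no constant factor is lost.

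The roof in Theorem \ref{main} depends on both the past and the future. We do not know whether the same exact criterion holds for semi-flows, although Theorem \ref{formula} does extend to them. We also leave open the threshold for uniqueness beyond the leading term $\log n$.

\section{Preliminaries}

\subsection{Shift spaces}\label{s.shifts}
We refer to \cite{LM,Wa} for background. Let $\cA$ be a finite alphabet with at least two symbols, let $\Sigma=\cA^\Z$, and let $\sigma$ be the left shift. For an interval of integers $I$ we write $x_I$ for the word that $x\in\Sigma$ shows on $I$. A word $w$ of length $|w|=n$ determines the cylinder $[w]=\{x:x_{[0,n)}=w\}$. For a subshift $Y$, we write $\cL(Y)=\bigcup_{n\ge1}\cL_n(Y)$ for its language and
\[
h(Y)=\lim_{n\to\infty}\tfrac1n\log|\cL_n(Y)|=\inf_n\tfrac1n\log|\cL_n(Y)|
\]
for its entropy.

Given $Y$, we call a word \emph{good} if it belongs to $\cL(Y)$ or has length at most one, and \emph{bad} otherwise. Subwords of good words are good. Let $p(n)$ be the number of good words of length $n$, so that $p(1)=|\cA|$ and $p(n)=|\cL_n(Y)|$ for $n\ge2$. The clopen sets
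\[
U_N=\{x\in\Sigma: x_{[-N,N]}\text{ is good}\},\qquad N\ge0,
\]
decrease to $Y$ and satisfy $\sigma^{\pm1}U_{N+1}\subset U_N$.

For a continuous $\phi:\Sigma\to\R$ we put $S_n\phi=\sum_{j=0}^{n-1}\phi\circ\sigma^j$ and
\begin{align*}
D_n(\phi)&=\sup\{|S_n\phi(x)-S_n\phi(y)|: x_{[0,n)}=y_{[0,n)}\},\\
\var_n\phi&=\sup\{|\phi(x)-\phi(y)|: x_{(-n,n)}=y_{(-n,n)}\}.
\end{align*}
Comparing the Birkhoff sums term by term gives
\begin{equation}\label{Dvar}
D_n(\phi)\le 2(\var_1\phi+\dots+\var_n\phi).
\end{equation}
The pressure of $\phi$ is
\[
P(\phi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\cA^n}\sup_{[w]}e^{S_n\phi}=\sup_\mu\Big\{h_\mu+\int\phi\,d\mu\Big\}.
\]
Here and below, all measures are invariant probability measures.

Let $q$ be a positive function on $\cA^n$. For $A\subset\cA^n$ write $q(A)=\sum_{w\in A}q(w)$ and $\mu(A)=\sum_{w\in A}\mu[w]$. By Jensen's inequality,
\begin{equation}\label{jensen}
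\sum_{w\in A}\mu[w]\log\frac{q(w)}{\mu[w]}\le\mu(A)\log\frac{q(A)}{\mu(A)}.
\end{equation}
Since $-\sum_{w\in\cA^n}\mu[w]\log\mu[w]\ge nh_\mu$, it follows that
\begin{equation}\label{kraft}
nh_\mu\le-\sum_{w\in\cA^n}\mu[w]\log q(w)\qquad\text{whenever }q(\cA^n)\le1.
\end{equation}

\subsection{Suspension flows}\label{s.flows}
A \emph{roof} is a continuous function $\rho:\Sigma\to(0,\infty)$. Its suspension flow moves points upward at unit speed in $\{(x,s):0\le s\le\rho(x)\}$, where $(x,\rho(x))$ is identified with $(\sigma x,0)$. Lifting is a bijection from the invariant measures of the shift to those of the flow, and by Abramov's formula the lift of $\mu$ has entropy $h_\mu/\int\rho\,d\mu$; see \cite{PP}.

We call $\rho$ \emph{normalized} if the flow has topological entropy one, or equivalently if $P(-\rho)=0$. Every roof is a constant multiple of a normalized one, and rescaling does not affect which measures lift to MME. For a normalized roof, these are the measures with $h_\mu=\int\rho\,d\mu$. We say that $\rho$ \emph{realizes} $Y$ if it is normalized and the MME of the flow are exactly the lifts of the MME of $Y$. If such a roof is constant on $Y$, then the constant is $h(Y)$. Conversely, by Abramov's formula a roof realizes $Y$ as soon as
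\begin{equation}\label{criterion}
\rho=h(Y)\text{ on }Y,\qquad\text{and}\qquad h_\mu<\int\rho\,d\mu\ \text{ whenever }\mu(Y)<1.
\end{equation}

For a normalized roof, define the weight of a word by $\ell(w)=\inf_{[w]}\exp(-S_{|w|}\rho)$. Then
\begin{equation}\label{weights}
\ell(uv)\ge\ell(u)\ell(v)\qquad\text{and}\qquad\ell(\cA^n)\le1 .
\end{equation}
The second inequality holds because $\ell(\cA^n)$ is super-multiplicative with exponential growth rate at most $P(-\rho)=0$. On $[w]$ we have $\log\ell(w)\ge-S_n\rho-D_n(\rho)$, where $n=|w|$. Hence, if $\mu$ lifts to an MME, then
\begin{equation}\label{free}
\sum_{w\in\cA^n}\mu[w]\log\frac{\ell(w)}{\mu[w]}\ge nh_\mu-n\int\rho\,d\mu-D_n(\rho)=-D_n(\rho).
\end{equation}

\subsection{Convergent series}
A convergent series always leaves a little room. We need the following form of this fact.

\begin{lem}\label{room}
Let $a_n\ge1$ with $\log a_n=o(n)$, and let $F:\N\to\R$ be nondecreasing with $\sum a_ne^{-F(n)}<\infty$. There is a nondecreasing $f:\N\to(0,\infty)$ such that
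\[
f(n)=o(n),\qquad F(n)-f(n)\to\infty,\qquad\sum_{n\ge1}a_ne^{-f(n)}\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Replacing $F(n)$ by its minimum with $2\log n+\max_{m\le n}\log a_m$ preserves the hypotheses, so we may assume $F(n)=o(n)$. Since $F(n)\to\infty$, dominated convergence gives integers $m_k$, $k\ge1$, with $\sum_na_ne^{-F(\max\{n,m_k\})}\le2^{-k-1}$. Define $f$ by
\[
e^{-f(n)}=\sum_{k\ge1}e^{-F(\max\{n,m_k\})}.
\]
Then $f$ is nondecreasing and $\sum a_ne^{-f(n)}\le\frac12$, which forces $f>0$. Moreover, $e^{F(n)-f(n)}\ge\#\{k:m_k\le n\}\to\infty$. In particular, $f(n)=o(n)$.
\end{proof}

\section{Main Result}

\begin{thm}\label{main}
Let $Y\subsetneq\Sigma$ be any subshift with positive entropy, and let $F:\N\to\R$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a roof $\rho$, constant on $Y$, which realizes $Y$ and satisfies $D_n(\rho)\le F(n)$ for all large $n$.
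\item[(b)] $\sum_{n\ge1}|\cL_n(Y)|\,e^{-nh(Y)-F(n)}<\infty$.
\end{enumerate}
\end{thm}

From now on we write $h=h(Y)$. Condition (b) always holds for
\[
F(n)=\max_{m\le n}\big(\log|\cL_m(Y)|-mh\big)+2\log n,
\]
so the theorem includes the existence of a roof realizing $Y$. The implication from (a) to (b) is the first part of the next proposition, which is a renewal argument in the spirit of \cite{Ho}.

\begin{prop}\label{necessity}
Let $\rho$ be a normalized roof and let $Y\subsetneq\Sigma$ be a subshift.
\begin{enumerate}
\item[(i)] If $\rho=h$ on $Y$, then $\sum_n|\cL_n(Y)|e^{-nh-D_n(\rho)}<\infty$.
\item[(ii)] If some measure on $Y$ lifts to an MME, then $\sum_ne^{-D_n(\rho)}<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a nonempty word $z_0\notin\cL(Y)$, distinct symbols $a,b$, and $k>|z_0|+2$, and put $z=a^kbz_0ab^k$. This word begins with $a$ and contains $b^k$ only at its end, so two occurrences of $z$ cannot overlap. For $w\in\cL(Y)$, the word $wz$ therefore contains $z$ only at its end. Thus no such word is a proper prefix of another, and distinct finite sequences of them have distinct concatenations.

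Suppose that $\sum_{w\in\cL(Y)}\ell(wz)>1$. Then $\sum_{w\in\cL(Y)}\ell(wz)e^{-t|wz|}\ge1$ for some $t>0$. Summing over all concatenations and using the first inequality in \eqref{weights}, we get $\sum_n\ell(\cA^n)e^{-tn}=\infty$. This contradicts the second inequality in \eqref{weights}. We conclude that
\[
\sum_{n\ge1}\ell(\cL_n(Y))\le1/\ell(z).
\]
In case (i), each $w\in\cL_n(Y)$ has $\ell(w)\ge e^{-nh-D_n(\rho)}$. In case (ii), \eqref{jensen} and \eqref{free} give $\ell(\cL_n(Y))\ge e^{-D_n(\rho)}$.
\end{proof}

For the converse, fix a nondecreasing $f:\N\to(0,\infty)$ with $f(n)=o(n)$. We define the \emph{cost} of a word $w$ by
\[
c(w)=\min\Big\{\sum_{i=1}^kf(|w_i|): w=w_1\cdots w_k\text{ with each $w_i$ good and nonempty}\Big\},
\]
the empty word having cost $0$. If the last piece is free of charge, we obtain instead
\[
c_-(w)=\min\{c(u): w=uv\text{ with $v$ good}\},
\]
where $u$ and $v$ may be empty. Let $J(w)$ be the interval $[c_-(w),c(w)]$. Two properties of a nonempty word $w$ follow directly from the definitions.
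\begin{enumerate}
\item[(J1)] The length of $J(w)$ is at most $f(s)$, where $s$ is the length of the longest good suffix of $w$. In particular, it is at most $f(|w|)$.
\item[(J2)] If $w$ is good, then $J(w)=[0,c(w)]\subset[0,f(|w|)]$, and this interval depends only on $|w|$.
\end{enumerate}
For a continuous function $\phi$ we put
\[
\err_n(\phi)=\sup_{x\in\Sigma}\dist\big(S_n\phi(x),J(x_{[0,n)})\big).
\]
Most of the work goes into the following statement.

\begin{prop}\label{key}
Let $G:\N\to(0,\infty)$ be any function tending to infinity. There is a continuous $\psi:\Sigma\to\R$ which vanishes on $Y$ and satisfies $\err_n(\psi)\le G(n)$ for all $n\ge1$.
\end{prop}

We first show how it yields the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
It remains to show that (b) implies (a). Let $f$ be given by Lemma \ref{room} with $a_n=p(n)e^{-nh}$. Choose a positive function $G$ tending to infinity such that $G(1)<h$, $G(n)=o(n)$, and $f(n)+2G(n)\le F(n)$ for large $n$. Take $\psi$ from Proposition \ref{key} and put $\rho=h+\psi$. By (J2) we have $\rho\ge h-G(1)>0$, and by (J1) we have $D_n(\rho)\le f(n)+2G(n)$. We verify \eqref{criterion}.

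For each word $w$ fix a factorization which attains $c(w)$, and let $k(w)$ be its number of pieces. Put $b_n=2a_ne^{-f(n)}$, so that $\sum b_n\le1$. Then
\[
\sum_{w\in\cA^n}2^{k(w)}e^{-nh-c(w)}\le\sum_{k\ge1}\ \sum_{n_1+\dots+n_k=n}b_{n_1}\cdots b_{n_k}=:Q_n .
\]
With $Q_0=1$ we have $Q_n=\sum_{j=1}^nb_jQ_{n-j}$, so $Q_n\le1$ by induction. By (J1), $c(x_{[0,n)})\le S_n\psi(x)+f(n)+G(n)$. Therefore \eqref{kraft} gives, for every $\mu$,
\begin{equation}\label{entropybound}
nh_\mu\le n\int\rho\,d\mu+f(n)+G(n)-\log2\sum_{w\in\cA^n}\mu[w]k(w).
\end{equation}
If $\mu(Y)<1$, there is a bad word $z$ with $\mu[z]>0$. Each occurrence of $z$ in $w$ is split by a cut of the factorization, and each cut splits fewer than $|z|$ occurrences. The last sum in \eqref{entropybound} is thus at least $(n-|z|+1)\mu[z]/|z|$. Dividing by $n$ and letting $n\to\infty$, we obtain
\[
h_\mu\le\int\rho\,d\mu-\frac{\mu[z]\log2}{|z|}<\int\rho\,d\mu.\qedhere
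\]
\end{proof}

Positive entropy was used only to make $\rho$ positive. The same argument therefore applies to every proper subshift $Y$, with potentials in place of roofs: (b) holds if and only if there is a continuous potential which vanishes on $Y$, has distortion at most $F(n)$ for large $n$, and has the MME of $Y$ as its set of equilibrium states.

We now prove Proposition \ref{key} in three steps. The first produces functions which follow the cost up to any given time.

\begin{lem}\label{horizon}
For all $R\in\N$ and $\tau>0$ there is a continuous $\phi$ which vanishes on $Y$ and satisfies $\err_n(\phi)\le\tau$ for $n\le R$.
\end{lem}

\begin{proof}
We claim that for all words $w$ and $z$,
\begin{equation}\label{increment}
c(wz)-c(z)\in J(w).
\end{equation}
The bound $c(wz)\le c(w)+c(z)$ is clear. Consider an optimal factorization of $wz$. If it has a cut between $w$ and $z$, then equality holds. Otherwise $w=uv$ and $z=v'z'$, where $vv'$ is one of the pieces and $v,v'$ are nonempty. Since $v$ and $v'$ are good and $f$ is nondecreasing,
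\[
c(wz)\ge c(u)+f(|v'|)+c(z')\ge c_-(w)+c(z).
\]
This proves the claim.

For $i<m$ put $\Delta_x(i,m)=c(x_{[i,m)})-c(x_{[i+1,m)})$, which lies in $[0,f(1)]$ by \eqref{increment}. Define a locally constant function by
\[
\phi_L(x)=\frac1L\sum_{m=1}^L\Delta_x(0,m),\qquad\text{so that}\qquad\phi_L(\sigma^ix)=\frac1L\sum_{m=i+1}^{i+L}\Delta_x(i,m).
\]
For $0\le i<n$, moving the range of summation to $n\le m<n+L$ changes the last average by at most $nf(1)/L$. After this change the sum over $i$ telescopes to
\[
\frac1L\sum_{m=n}^{n+L-1}\big(c(x_{[0,m)})-c(x_{[n,m)})\big),
\]
which belongs to $J(x_{[0,n)})$ by \eqref{increment}. Hence $\err_n(\phi_L)\le n^2f(1)/L$.

For $x\in Y$, property (J2) shows that the sum defining $\phi_L(x)$ telescopes, and that $\phi_L(x)=c(x_{[0,L)})/L$ is a constant in $[0,f(L)/L]$. Subtract this constant from $\phi_L$ to get $\phi$. Then $\err_n(\phi)\le(n^2f(1)+nf(L))/L$, and it suffices to take $L$ large.
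\end{proof}

The second step makes these functions small on a neighborhood of $Y$ which does not depend on $R$. Let $\cF(\varepsilon,\eta,N,R)$ be the set of continuous functions $\phi$ such that
\[
\phi=0\text{ on }Y,\qquad|\phi|\le\varepsilon\text{ on }U_N,\qquad\err_n(\phi)\le\min\{\eta G(n),N\}\text{ for }n\le R.
\]
This set grows with $N$ and shrinks with $R$. Put $g=\min\{1,\min_nG(n)\}>0$.

\begin{lem}\label{flatten}
For each $\varepsilon\in(0,1]$ there is $N(\varepsilon)\in\N$ such that $\cF(\varepsilon,\varepsilon,N(\varepsilon),R)$ is nonempty for every $R$.
\end{lem}

\begin{proof}
Let $\tau=\varepsilon g/2$. Choose integers $m$, $K$ and $N$, in this order, so that
\begin{itemize}
\item $B:=f(m)+1\le\varepsilon m$;
\item $K\ge m$, and $\varepsilon G(n)\ge2B+1$ for all $n\ge K$;
\item $N>\max\{2K,2B\}$ and $KB/(N-2K)\le\tau$.
\end{itemize}
We show that $N(\varepsilon)=N+1$ works. The locally constant function
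\[
\chi=\frac1{N-2K}\sum_{j=2K+1}^N\mathbf 1_{U_j}
\]
takes values in $[0,1]$, vanishes outside $U_{2K}$, and equals $1$ on $U_N$. Since $\sigma^{\pm1}U_{j+1}\subset U_j$, it satisfies $|\chi\circ\sigma-\chi|\le1/(N-2K)$.

We may assume $R\ge K$. Let $\phi_0$ be given by Lemma \ref{horizon} for $R$ and $\tau$, and set
\[
u=\frac1m\sum_{j=0}^{m-1}S_j\phi_0,\qquad\phi=\phi_0+(\chi u)\circ\sigma-\chi u .
\]
Note that $\phi_0+u\circ\sigma-u=\frac1mS_m\phi_0$. By (J2), on $U_m$ we have $|S_j\phi_0|\le B$ for $j\le m$, and so $|u|\le B$ there. On $U_{N+1}$ we have $\phi=\frac1mS_m\phi_0$. Thus $|\phi|\le\varepsilon$ on $U_{N+1}$, and $\phi=0$ on $Y$. Since $|\chi u|\le B$ everywhere,
\[
\err_n(\phi)\le2B+1\le N+1\qquad\text{for }n\le R.
\]
For $n\ge K$, the bound $2B+1$ is also at most $\varepsilon G(n)$.

Now let $n<K$ and $x\in\Sigma$. If $\chi(x)=\chi(\sigma^nx)=0$, then $S_n\phi(x)=S_n\phi_0(x)$. Otherwise $x$ or $\sigma^nx$ lies in $U_{2K}$, so $x_{[-K,2K]}$ is good and $\sigma^nx\in U_m$. We write
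\[
S_n\phi(x)=(1-\chi(x))S_n\phi_0(x)+\frac{\chi(x)}m\sum_{j=0}^{m-1}S_n\phi_0(\sigma^jx)+\big(\chi(\sigma^nx)-\chi(x)\big)u(\sigma^nx).
\]
The last term has absolute value at most $KB/(N-2K)\le\tau$. The words $x_{[j,j+n)}$ with $0\le j<m$ are good, so by (J2) they all have the same interval $J(x_{[0,n)})$. The other terms thus form a convex combination of numbers within $\tau$ of this interval. Hence $\err_n(\phi)\le2\tau\le\varepsilon G(n)$.
\end{proof}

The third step shows that a function which follows the cost for long enough can be perturbed slightly, in the uniform norm, so as to follow it for as long as we like.

\begin{lem}\label{step}
Let $\varepsilon\in(0,\frac12]$ and $N\ge N(\varepsilon/4)$. There is $R_0=R_0(\varepsilon,N)$ with the following property. For each $\psi\in\cF(\varepsilon,1-\varepsilon,N,R_0)$ there is $N'$ such that, for every $R$, some $\psi'\in\cF(\frac\varepsilon2,1-\frac\varepsilon2,N',R)$ satisfies $\|\psi'-\psi\|_\infty\le2\varepsilon$.
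\end{lem}

\begin{proof}
Put $M=2f(2N+2)+4N$. Choose $K$ so that $G(n)\ge4M$ for all $n\ge K$, and then choose $m$ so that
\[
\delta:=\frac{f(m)+2N}m\le\frac{\varepsilon g}{4K}.
\]
Let $R_0=m+N+K+2$. Given $\psi$, which is continuous and vanishes on $Y$, choose $N'\ge N+2M$ so that $|\psi|\le\varepsilon/4$ on $U_{N'}$.

We may assume $R\ge R_0$. By Lemma \ref{flatten} there is $\phi\in\cF(\frac\varepsilon4,\frac\varepsilon4,N,R)$. Let $\theta=\phi-\psi$. By (J1), for $n\le R_0$,
\begin{equation}\label{theta}
|S_n\theta(x)|\le f(s)+2N\quad\text{if $x_{[0,n)}$ has no good suffix longer than $s$.}
\end{equation}
Define
\[
u=\frac1m\sum_{j=0}^{m-1}(S_j\theta)\circ\sigma^{-j},\qquad\bar\theta=\frac1m\sum_{j=0}^{m-1}\theta\circ\sigma^{-j}.
\]
Then $|\bar\theta|\le\delta$ by \eqref{theta}. Also $u\circ\sigma-u=\theta-\bar\theta$, that is,
\begin{equation}\label{cobound}
\phi-(u\circ\sigma-u)=\psi+\bar\theta .
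\end{equation}

We claim that $|u|\le M$ outside $U_{N+1}$. Let $x\notin U_{N+1}$ and $0\le j<m$. The word $x_{[-j,N+1]}$ has no good suffix longer than $2N+2$, so \eqref{theta} gives $|S_{j+N+2}\theta(\sigma^{-j}x)|\le M/2$. Using this for $j$ and for $0$, we find that
\[
|S_j\theta(\sigma^{-j}x)|=|S_{j+N+2}\theta(\sigma^{-j}x)-S_{N+2}\theta(x)|\le M,
\]
which proves the claim.

We now truncate $u$ and define
\[
v=\max\{-M,\min\{u,M\}\},\qquad\psi'=\phi-(v\circ\sigma-v).
\]
Truncation is monotone and $1$-Lipschitz. So for each $x$ and $n$ there is $\lambda\in[0,1]$ with $v(\sigma^nx)-v(x)=\lambda(u(\sigma^nx)-u(x))$, and \eqref{cobound} gives
\begin{equation}\label{convex}
S_n\psi'(x)=(1-\lambda)S_n\phi(x)+\lambda S_n(\psi+\bar\theta)(x).
\end{equation}

Take $n=1$ in \eqref{convex}. Since $\delta\le\varepsilon/4$, we see that $\psi'=0$ on $Y$, that $|\psi'|\le\varepsilon/2$ on $U_{N'}$, and that $|\psi'-\psi|\le\max\{|\theta|,\delta\}\le2\varepsilon$ on $U_N$. If $x\notin U_N$, then neither $x$ nor $\sigma x$ lies in $U_{N+1}$. By the claim, $v=u$ at both points, so $|\psi'(x)-\psi(x)|=|\bar\theta(x)|\le\delta$. Hence $\|\psi'-\psi\|_\infty\le2\varepsilon$.

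It remains to bound the errors. For $n<K$, \eqref{convex} gives
\[
\err_n(\psi')\le\max\{\err_n(\phi),\err_n(\psi)+n\delta\}\le\min\{(1-\varepsilon)G(n),N\}+\frac{\varepsilon g}4 .
\]
For $K\le n\le R$, the bound $|v|\le M$ gives
\[
\err_n(\psi')\le\err_n(\phi)+2M\le\min\big\{\big(\tfrac\varepsilon4+\tfrac12\big)G(n),\,N+2M\big\}.
\]
In both cases the right side is at most $\min\{(1-\frac\varepsilon2)G(n),N'\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\varepsilon_k=2^{-k}$. We construct $\psi_1,\psi_2,\dots$ inductively. The hypothesis at stage $k$ is that there is $N_k$ such that, for every $R$, the set $\cF(\varepsilon_k,1-\varepsilon_k,N_k,R)$ contains a function within $2\varepsilon_{k-1}$ of $\psi_{k-1}$. For $k=1$ we ask only that these sets be nonempty, which is Lemma \ref{flatten} with $\varepsilon=\frac12$.

Given the hypothesis, increase $N_k$ so that $N_k\ge N(\varepsilon_k/4)$, and let $\psi_k$ be such a function for $R=\max\{k,R_0(\varepsilon_k,N_k)\}$. Lemma \ref{step} then supplies the hypothesis at stage $k+1$.

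The functions $\psi_k$ converge uniformly, vanish on $Y$, and satisfy $\err_n(\psi_k)\le G(n)$ for $n\le k$. Their limit has the required properties.
\end{proof}

\section{A roof function in closed form}

We turn to the modulus of continuity. For $x\notin Y$, let $m(x)$ be the largest $m\in\{1,2,4,\dots\}$ such that $x_{(-m,m)}$ is good. The proof below subdivides words into dyadic blocks, in the spirit of \cite{CKQ}. The gain comes from counting the subdivisions as binary trees, which costs only a bounded amount per block.

\begin{thm}\label{formula}
Let $Y\subset\Sigma$ be any subshift with entropy $h>0$. The function
\[
\rho(x)=\begin{cases}\dfrac{\log\big(5\,p(m(x))\big)}{m(x)},&x\notin Y,\\[2mm] h,&x\in Y,\end{cases}
\]
is a roof which realizes $Y$. If $m$ is the largest power of two not exceeding $n$, then
\[
\var_n\rho\le\frac{\log p(m)-mh+\log5}m .
\]
\end{thm}

\begin{proof}
Since $p(2m)\le p(m)^2$, the numbers $r_m=\frac1m\log(5p(m))$ decrease to $h$ along the powers of two. Suppose that $x$ and $y$ show the same word on $(-m,m)$. If it is bad, then $\rho(x)=\rho(y)$. If it is good, then both values lie in $[h,r_m]$. This proves the bound on $\var_n\rho$, and so $\rho$ is continuous.

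Define $\rho_0$ like $\rho$, with $4$ in place of $5$. Its values are monotone in $m(x)$ for the same reason, and $\rho_0<\rho$ outside $Y$. By \eqref{criterion} it suffices to show that $h_\mu\le\int\rho_0\,d\mu$ for all $\mu$.

For words whose length is a power of two, define $q$ recursively. If $w$ is good, let $q(w)=1/(4p(|w|))$. If $w$ is bad, let $q(w)=q(w')q(w'')$, where $w'$ and $w''$ are its two halves. The sums $Z_k=q(\cA^{2^k})$ satisfy $Z_0=\frac14$ and $Z_{k+1}\le\frac14+Z_k^2$. Hence $Z_k\le\frac12$ for all $k$.

Let $|w|=n=2^k$ and $x\in[w]$. If $w$ is good, then $-\log q(w)=nh+o(n)\le S_n\rho_0(x)+o(n)$. If $w$ is bad, the recursion cuts it into good blocks, each of which is one half of a bad block. For a position $t$ in one of these good blocks, of length $m$, the corresponding bad block lies inside $(t-2m,t+2m)$. So $m(\sigma^tx)\le m$, and the good block contributes at least $\log(4p(m))$ to $S_n\rho_0(x)$. Adding over the blocks gives $-\log q(w)\le S_n\rho_0(x)$. By \eqref{kraft}, $nh_\mu\le n\int\rho_0\,d\mu+o(n)$, as required.
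\end{proof}

This roof can be written as $h+\sum_m(r_m-r_{2m})\mathbf 1\{x_{(-2m,2m)}\text{ is bad}\}$, with $m$ running over the powers of two. Translating each window to $[0,4m-1)$ changes neither the integrals nor the values on $Y$. This gives a roof which realizes $Y$ and depends only on the future, and so covers suspension semi-flows.

\begin{cor}\label{power}
Let $Y\subsetneq\Sigma$ be a subshift with entropy $h>0$, and let $0<\alpha<1$. Then $Y$ is realized by a roof which is constant on $Y$ and has $\var_n\rho=O(n^{-\alpha})$ if and only if $\log|\cL_n(Y)|=nh+O(n^{1-\alpha})$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{formula}. Conversely, such a roof has $D_n(\rho)=O(n^{1-\alpha})$ by \eqref{Dvar}, and the terms of the series in Proposition \ref{necessity}(i) are bounded.
\end{proof}

\section{General roof functions}

We now drop the requirement that the roof be constant on $Y$. The hypothesis $|\cL_n(Y)|=O(e^{nh})$ below holds for shifts with specification \cite{Bo} and for $\beta$-shifts \cite{Re}.

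\begin{cor}\label{sofic}
Let $Y\subsetneq\Sigma$ be a subshift with entropy $h>0$. Suppose that $Y$ is sofic or that $|\cL_n(Y)|=O(e^{nh})$, and let $F$ be nondecreasing. Then $Y$ is realized by some roof with $D_n(\rho)\le F(n)$ for all large $n$ if and only if $\sum e^{-F(n)}<\infty$. Moreover, $Y$ is realized by a roof with $\var_n\rho=O(1/n)$, and by no roof with $\var_n\rho=o(1/n)$.
\end{cor}

\begin{proof}
The negative statements follow from Proposition \ref{necessity}(ii) and \eqref{Dvar}. When $|\cL_n(Y)|=O(e^{nh})$, the positive ones follow from Theorems \ref{main} and \ref{formula}.

If $Y$ is sofic, take a right-resolving presentation \cite{LM}, and let $Y'\subset Y$ be the union of the subshifts presented by its irreducible components. Every measure on $Y$ is the image of a measure on the edge shift, and so is carried by $Y'$. Hence $Y$ and $Y'$ have the same MME. Each component has spectral radius at most $e^h$, so $|\cL_n(Y')|=O(e^{nh})$ by the Perron--Frobenius theorem. We apply the previous case to $Y'$.
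\end{proof}

\begin{ex}\label{example}
Let $\cA=\{0,1\}^2$, and let $Y$ consist of the sequences whose first component contains at most one $1$. Then $h=\log2$ and $|\cL_n(Y)|=(n+1)2^n$. By Theorem \ref{main}, among roofs which realize $Y$ and are constant on $Y$, the distortion bound $2\log n+2\log\log n$ is attainable and $2\log n+\log\log n$ is not. Since $Y$ is sofic, $\log n+2\log\log n$ is attainable among all roofs which realize $Y$. So constancy on $Y$ cannot be dropped from Theorem \ref{main}.

Let $\rho$ realize $Y$ and be constant on $Y$. Divide $\Z$ into blocks of length $3n$, with a uniformly random phase. Independently in each block, put a single $1$ in the first component, uniformly among the first $n$ positions. Let the second component consist of independent fair bits. The resulting measure $\nu$ has entropy $h+\frac{\log n}{3n}$, and $x_{(-n,n)}\in\cL(Y)$ almost surely. Thus $h_\nu\le\int\rho\,d\nu\le h+\var_n\rho$, and
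\[
\var_n\rho\ge\frac{\log n}{3n}.
\]
This matches the bound of Theorem \ref{formula} up to a constant factor.

Suppose in addition that $\rho$ is a monotone function of the distance to $Y$, that is, $\rho=h+d_j$ on $U_j\setminus U_{j+1}$ with $d_j\downarrow0$. Then $d_j\ge\var_{j+1}\rho$. Compare a point whose first component is zero with the point obtained from it by putting $1$ at positions $n$ and $n+1$. This gives $D_n(\rho)\ge d_1+\dots+d_n$, which grows at least like $(\log n)^2$. Such roofs therefore miss the threshold of Theorem \ref{main} by an unbounded factor.
\end{ex}

By Proposition \ref{necessity}(ii) and Corollary \ref{sofic}, divergence of $\sum e^{-F(n)}$ is exactly the condition under which the bound $D_n(\rho)\le F(n)$ for large $n$ forces every MME to have full support. We finish by showing that uniqueness has the same threshold to leading order. The idea of alternating typical words of two measures is taken from \cite{Pa}.

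\begin{prop}\label{unique}
Let $\rho$ be a normalized roof with $D_n(\rho)\le F(n)$ for large $n$, where $F$ is nondecreasing. If $\liminf F(n)/\log n<1$, then the flow has a unique MME. If $\sum e^{-F(n)}<\infty$, for instance if $F(n)=\log n+2\log\log n$ for large $n$, then some such roof has more than one MME.
\end{prop}

\begin{proof}
For the second statement, apply Corollary \ref{sofic} to the union of two disjoint sofic shifts with the same positive entropy. For distinct symbols $a$ and $b$, one can take the concatenations of $aab$ and $aaab$, together with their images under the exchange of $a$ and $b$.

For the first statement, suppose that distinct ergodic measures $\mu_0$ and $\mu_1$ lift to MME. Choose a word $z$ with $\mu_0[z]\ne\mu_1[z]$. Say that a word has \emph{type $i$} if the frequency of $z$ in it is strictly closer to $\mu_i[z]$ than to $\mu_{1-i}[z]$. Let $A_i(m)$ be the set of words of length $m$ all of whose prefixes and suffixes of length at least $K$ have type $i$. Given $\eta\in(0,1)$, the ergodic theorem for $\sigma$ and $\sigma^{-1}$ lets us fix $K$ so that $\mu_i(A_i(m))\ge1-\eta$ for all $m$ and both $i$. Apply \eqref{jensen} to $A_i(m)$ and to its complement. Together with \eqref{free} and $\ell(\cA^m)\le1$, this gives
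\begin{equation}\label{typical}
-D_m(\rho)\le(1-\eta)\log\ell(A_i(m))+\log2 .
\end{equation}

Let $n$ be large, $r=\lfloor n/(3K)\rfloor$, and $k\ge2$. Put $t_0=0$ and $t_k=2krK$, and for $0<j<k$ choose any $t_j\in\{(2jr+s)K:0\le s<r\}$. Then $rK<t_j-t_{j-1}\le n$ for $1\le j\le k$. Consider the words $w_1\cdots w_k$ with $w_j\in A_{j\bmod2}(t_j-t_{j-1})$.

Different choices of $(t_j)$ give different words. Indeed, suppose that $w_1\cdots w_k=w_1'\cdots w_k'$ and $t_j<t_j'$. The subword on $[t_j,t_j')$ has length between $K$ and $rK$. It is a prefix of $w_{j+1}$ and a suffix of $w_j'$, so it has both types, which is impossible. By \eqref{weights} and \eqref{typical},
\[
1\ge\ell(\cA^{t_k})\ge r^{k-1}\exp\Big(-k\,\frac{F(n)+\log2}{1-\eta}\Big).
\]
Letting $k\to\infty$ gives $F(n)+\log2\ge(1-\eta)\log r$ for all large $n$. Since $\eta$ is arbitrary, $\liminf F(n)/\log n\ge1$.
\end{proof}

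\end{document}
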